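\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dVol}{dVol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xb}{\bar x}
\newcommand{\pb}{\bar p}
\newcommand{\wb}{\bar w}
\newcommand{\Sb}{\bar S}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\Db}{\bar D}
\newcommand{\N}{\mathcal N}
\newcommand{\hole}{\mathcal O}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title[Isolated singularities in optimal transport]{Isolated singularities in optimal transport:\\ a short proof of the Kim--Kitagawa theorem}
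\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kitagawa showed that, under the weak Ma--Trudinger--Wang condition, an optimal transport potential can have an isolated interior singular point only if the support of the target measure has a hole. We give a short, self-contained proof. It replaces Aleksandrov-type estimates by a direct comparison between the volumes of a section and its dual section.
\end{abstract}
\maketitle

\section{Main results}

Given probability measures $\mu$ on $\Omega$ and $\nu$ on $\Ob$, and a cost $c:\Omega\times\Ob\to\R$, the optimal transport problem asks for a minimizer of
\[
 \int_\Omega c(x,F(x))\,d\mu(x)
\]
among measurable maps with $F_\#\mu=\nu$. Under standard assumptions the minimizer is determined by the differential of a potential $u$. A point where $u$ is not differentiable is called \emph{singular}.

Suppose that both densities are bounded away from zero and infinity. For the quadratic cost, Caffarelli showed that there are no interior singular points when the target is convex \cite{Caf90,Caf91,Caf92}. This extends to costs satisfying the condition \eqref{MTW} of \cite{MTW05,TW09}, under suitable $c$-convexity assumptions on the domains; see \cite{Loe09,Liu09,FKM13,GK15}.

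For nonconvex targets singular points do occur \cite{Caf92,MTW05}. Kim and Kitagawa \cite{KK16} proved that they cannot be isolated unless the target has a hole. We give an elementary proof of their theorem in its original generality. The terms used in the statement are defined in Section~\ref{sec:prelim}.

\begin{thm}[Kim--Kitagawa]\label{thm:main}
Let $\Omega\subset M$ and $\Ob\subset\bar M$ be bounded domains in $n$-dimensional Riemannian manifolds, $c$-convex with respect to each other, where $c$ satisfies \eqref{A0}, \eqref{Twist}, \eqref{Nondeg} and \eqref{MTW}. Let $\mu=f\dVol$ and $\nu=g\dVol$ be probability measures with $\spt\mu\subset\Omega$ and $\spt\nu\subset\Ob\setminus\Ob^\partial$, such that for some $0<\Lambda<\infty$,
\begin{equation}\label{eq:density}
 \Lambda^{-1}\le f\le\Lambda\ \text{ on }\spt\mu,\qquad
 \Lambda^{-1}\le g\le\Lambda\ \text{ on }\spt\nu .
\end{equation}
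Let $u$ be a Brenier solution and $x_0\in(\spt\mu)^{\inte}$. If no hole in $\spt\nu$ is $c$-convex with respect to $x_0$, then $x_0$ is not an isolated singular point of $u$.
\end{thm}

\begin{rmk}
Let $K$ be the subdifferential of $u$ at an isolated singular point. If $K$ has interior, that interior gives a hole. The difficulty is to exclude a set $K$ of lower dimension. In \cite{KK16} this is done by building $c$-cones over small sections, modifying an Aleksandrov estimate of Figalli, Kim and McCann \cite{FKM13} with lemmas from \cite{FK10}, and then repeating the differentiability proof of \cite{FKM13}. The other treatments of differentiability under \eqref{MTW} known to us \cite{Vet15,GK15,CW16,Ran21} also rest on estimates relating the height of a section to its volume and shape.

We use no such estimate. Take a small section $S$ of $u$ whose slope lies at distance $\eps$ from an end of $K$, and the section $\Sb$ of the dual potential of the same height. The transport, or its inverse, carries a fixed dilate of each set into the other, so their volumes are comparable. However, a fixed fraction of $S$ is carried into a slab of width $O(\eps)$. Such a slab holds only a fraction $O(\eps)$ of $\Sb$, because $\Sb$ is convex and contains $K$. This contradiction requires no $c$-cones, no John's lemma and no regularity theory. Beyond calculus, we quote only textbook facts about convex functions.
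\end{rmk}

\begin{rmk}
Several ingredients are known, and are proved here to keep the argument complete. The division into two cases, Lemma~\ref{lem:shrink} and Proposition~\ref{prop:hole} come from \cite{KK16}. The boundary assertion of Lemma~\ref{lem:K} is obtained there from a theorem of Albano and Cannarsa \cite{AC99}. Lemma~\ref{lem:chord} is a form of the quantitative quasiconvexity of Guillen and Kitagawa \cite{GK15}. It contains Loeper's maximum principle \cite{Loe09}, and its proof follows the differential inequality method of \cite{KM10,GK15}. Our coordinates are those of \cite{FKM13,Liu09}.

The use of a slope at the edge of $K$ to produce elongated sections goes back to Caffarelli. For the quadratic cost, inclusions like those of Lemma~\ref{lem:dual} are familiar (see \cite[Section~2]{CT25}), and mass balance is used in place of the Aleksandrov estimate in \cite{JS22}. Our contribution is the volume comparison that ends the proof. For other results on the singular set when the target is not convex, see \cite{Yu07,Fig10,KM19,MR26}.
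\end{rmk}

We write $E^{\cl}$, $E^{\inte}$ and $E^\partial$ for the closure, interior and boundary of a set $E$.

\section{Definitions and preliminaries}\label{sec:prelim}

Bounded means relatively compact, so $\spt\mu$ and $\spt\nu$ are compact. We take domains to be open. The proof is the same for closed domains, with the hypotheses imposed up to the boundary. The differentials in $x\in\Omega$ and $\xb\in\Ob$ are denoted by $D$ and $\Db$. The conditions on the cost are as follows.

\smallskip
\noindent\underline{\textbf{Smoothness}}:
\begin{equation}\label{A0}\tag{A0}
 c\in C^4(\Omega^{\cl}\times\Ob^{\cl}).
\end{equation}

\noindent\underline{\textbf{Twist}}: for all $x\in\Omega$ and $\xb\in\Ob$,
\begin{equation}\label{Twist}\tag{Twist}
 -Dc(x,\cdot)\ \text{ and }\ -\Db c(\cdot,\xb)\ \text{ are injective}.
\end{equation}

\noindent\underline{\textbf{Nondegeneracy}}: for all $x\in\Omega$ and $\xb\in\Ob$,
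\begin{equation}\label{Nondeg}\tag{Nondeg}
 -D\Db c(x,\xb):T_xM\to T^*_{\xb}\bar M\ \text{ is invertible}.
\end{equation}

\noindent\underline{\textbf{Ma--Trudinger--Wang condition}}: at every $(x,\xb)\in\Omega\times\Ob$, for all $V\in T_xM$ and $\eta\in T_x^*M$ with $\eta(V)=0$,
\begin{equation}\label{MTW}\tag{MTW}
 \mathfrak S_{x,\xb}(V,\eta):=-(c_{ij,pq}-c_{ij,r}c^{r,s}c_{s,pq})c^{p,k}c^{q,l}V^iV^j\eta_k\eta_l\ge0 .
\end{equation}
Indices before and after the comma indicate derivatives in $x$ and $\xb$ respectively, and $(c^{r,s})$ is the inverse of $(c_{s,r})$. The expression does not depend on the coordinates. Substituting $W^p=c^{p,k}\eta_k$ shows that the condition is symmetric in $x$ and $\xb$.

The inverses of the maps in \eqref{Twist} are denoted by $\exp^c_x$ and $\exp^c_{\xb}$. By the inverse function theorem they are $C^3$, jointly in the base point and the argument.

\begin{defin}
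For $E\subset\Omega$ put $[E]_{\xb}:=-\Db c(E,\xb)$. The set $E$ is \emph{$c$-convex with respect to $\xb$} if $[E]_{\xb}$ is convex. A \emph{$c$-segment with respect to $\xb$} is the image under $\exp^c_{\xb}$ of a line segment, parametrized affinely by $[0,1]$. For subsets of $\Ob$ we use the symmetric definitions, with $[F]_x:=-Dc(x,F)$. The two domains are \emph{$c$-convex with respect to each other} if each is $c$-convex with respect to every point of the other.
\end{defin}

\begin{defin}
A function $m=-c(\cdot,\xb)+\lambda$, with $\xb\in\Ob$ and $\lambda\in\R$, is \emph{$c$-affine with focus $\xb$}. It \emph{supports} $u:\spt\mu\to\R$ at $x$ if $m\le u$ on $\spt\mu$ and $m(x)=u(x)$. The foci of such functions form the \emph{$c$-subdifferential} $\partial_cu(x)$. We call $u$ \emph{$c$-convex} if $\partial_cu(x)\neq\emptyset$ for all $x\in\spt\mu$. In that case we extend $u$ to $\Omega$ as the supremum of all its supporting functions.
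\end{defin}

Any function that is $c$-convex on all of $\Omega$ restricts to a $c$-convex function in this sense. By \eqref{A0}, $u$ is continuous, and locally in any chart $u+C|x|^2$ is convex for some $C$. We can therefore use the following facts \cite[Sections 23 and 25]{Roc70}. The subdifferential $\partial u(x)\subset T_x^*M$ is nonempty, compact and convex. It is a single point exactly when $u$ is differentiable at $x$, which is the case almost everywhere. The one-sided derivative of $u$ at $x$ in a direction $e$ equals $\max_{\pb\in\partial u(x)}\pb(e)$.

Clearly $[\partial_cu(x)]_x\subset\partial u(x)$. Thus, at a point $x\in\spt\mu$ where $u$ is differentiable, $\partial_cu(x)$ consists of the single point
\[
 T(x):=\exp^c_x(Du(x)).
\]

\begin{defin}
A \emph{Brenier solution} is a $c$-convex function $u$ with $T_\#\mu=\nu$.
\end{defin}

The usual additional requirement that $T$ take values in $\spt\nu$ is automatic. Indeed, any $x\in\spt\mu$ is a limit of points $x_k$ with $T(x_k)\in\spt\nu$, and every limit point of $T(x_k)$ lies in $\partial_cu(x)\cap\spt\nu$.

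From now on the cost and the domains are as in Theorem~\ref{thm:main}. The condition \eqref{MTW} enters only through the next lemma. Its inequality would hold with $\kappa=1$ if $\phi$ were convex.

\begin{lem}\label{lem:chord}
For compact sets $X\subset\Omega$ and $\bar X\subset\Ob$ there is $\kappa\ge1$ with the following property. If $\xb_0,\xb_1\in\bar X$ and $x(t)$ is a $c$-segment with respect to $\xb_0$ contained in $X$, then $\phi(t):=-c(x(t),\xb_1)+c(x(t),\xb_0)$ satisfies
\begin{equation}\label{eq:chord}
 \phi(t)-\phi(0)\le\frac{\kappa t}{1-t}\max\{\phi(1)-\phi(t),\,0\},\qquad 0<t<1 .
\end{equation}
In particular $\phi(t)\le\max\{\phi(0),\phi(1)\}$. The same holds with the roles of the two variables exchanged.
\end{lem}

\begin{proof}
We first show that $\phi''\ge-C|\phi'|$. Fix $t_0$ and put $x=x(t_0)$, $V=\dot x(t_0)$ and $\eta=-Dc(x,\xb_1)+Dc(x,\xb_0)$, so that $\phi'(t_0)=\eta(V)$. Let $\xb(\sigma)$ be the $c$-segment with respect to $x$ from $\xb_0$ to $\xb_1$, and set
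\[
 \psi(\sigma):=-\partial_t^2\big|_{t=t_0}c(x(t),\xb(\sigma))
 =-c_{ij}(x,\xb(\sigma))V^iV^j-c_i(x,\xb(\sigma))\ddot x^i(t_0).
\]
Since $\Db c(x(t),\xb_0)$ is affine in $t$, we have $\psi'(0)=0$. Since $-c_k(x,\xb(\sigma))$ is affine in $\sigma$ with slope $\eta_k$, we have $\dot{\xb}^p=-c^{p,k}\eta_k$ and $\ddot{\xb}^r=-c^{r,s}c_{s,pq}\dot{\xb}^p\dot{\xb}^q$, and hence $\psi''(\sigma)=\mathfrak S_{x,\xb(\sigma)}(V,\eta)$.

All these points and vectors range over compact sets determined by $X$ and $\bar X$. If $\eta\ne0$, the orthogonal projection $V'$ of $V$ onto $\ker\eta$ satisfies $|V-V'|=|\eta(V)|/|\eta|$. So \eqref{MTW} gives
\[
 \psi''\ge\mathfrak S(V,\eta)-\mathfrak S(V',\eta)\ge-C|V||V-V'||\eta|^2\ge-C|\eta(V)| .
\]
If $\eta=0$ then $\psi''=0$. In both cases
\[
 \phi''(t_0)=\psi(1)-\psi(0)=\int_0^1(1-\sigma)\psi''(\sigma)\,d\sigma\ge-C|\phi'(t_0)| .
\]

Consequently, once $\phi'$ is positive, $e^{Ct}\phi'(t)$ is nondecreasing. To prove \eqref{eq:chord} we may assume $\phi(t)>\phi(0)$. The mean value theorem then gives $t_1<t<t_2$ with
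\[
 0<\frac{\phi(t)-\phi(0)}t=\phi'(t_1)\le e^C\phi'(t_2)=e^C\,\frac{\phi(1)-\phi(t)}{1-t}.
\]
Take $\kappa=e^C$. The last assertion follows from the symmetry of the hypotheses.
\end{proof}

\begin{cor}\label{cor:loeper}
Let $u$ be $c$-convex.
\begin{enumerate}
\item[(a)] If $m_0$ is $c$-affine with focus $\xb_0$, the \emph{section} $\{x\in\Omega: u(x)\le m_0(x)\}$ is $c$-convex with respect to $\xb_0$.
\item[(b)] If the $c$-affine functions $m_t$ agree at $x_0\in\spt\mu$ and their foci form a $c$-segment with respect to $x_0$, then $m_t\le\max\{m_0,m_1\}$. In particular $\partial_cu(x_0)$ is $c$-convex with respect to $x_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Both parts are the inequality $\phi(t)\le\max\{\phi(0),\phi(1)\}$. For (a), apply it to $m-m_0$ for each supporting function $m$ of $u$. For (b), apply it with the variables exchanged.
\end{proof}

\begin{defin}
A \emph{hole} in $\spt\nu$ is a nonempty, bounded, open, connected set $\hole$ with $\hole\cap(\spt\nu)^{\inte}=\emptyset$ and $\hole^\partial\subset(\spt\nu)^\partial$.
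\end{defin}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $u$ is a Brenier solution with an isolated singular point $x_0\in(\spt\mu)^{\inte}$. Our aim is to find a hole that is $c$-convex with respect to $x_0$. The compact convex set $K:=\partial u(x_0)$ has more than one point. Fix a compact neighborhood $\N\subset(\spt\mu)^{\inte}$ of $x_0$ containing no other singular point, so that
\begin{equation}\label{eq:punctured}
 \partial_cu(x)=\{T(x)\}\subset\spt\nu\qquad\text{for all }x\in\N\setminus\{x_0\}.
\end{equation}

\begin{lem}\label{lem:K}
We have $K^\partial\subset[\spt\nu]_{x_0}$ and $K=[\partial_cu(x_0)]_{x_0}$.
\end{lem}

\begin{proof}
Work in a chart with $x_0=0$, on a closed ball $B\subset\N$ about $0$ where $u+C|x|^2$ is convex. Given $\pb\in K^\partial$, take $\pb_k\notin K$ with $\pb_k\to\pb$. Let $x_k$ minimize $u(x)+(C+1)|x|^2-\pb_k\cdot x$ over $B$. Comparing with $x=0$ and using $u(x)+C|x|^2\ge u(0)+\pb\cdot x$, we get $|x_k|\le|\pb_k-\pb|\to0$. Also $x_k\ne0$, because $\pb_k\notin K$. So for large $k$, $u$ is differentiable at $x_k$ and
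\[
 -Dc(x_k,T(x_k))=Du(x_k)=\pb_k-2(C+1)x_k\longrightarrow\pb .
\]
A limit point $\xb$ of $T(x_k)$ lies in $\spt\nu\cap\partial_cu(x_0)$ and satisfies $-Dc(x_0,\xb)=\pb$. This proves the first claim. It also shows that the subset $[\partial_cu(x_0)]_{x_0}$ of $K$ contains $K^\partial$. This subset is convex by Corollary~\ref{cor:loeper}(b), so it equals $K$.
\end{proof}

\begin{lem}\label{lem:shrink}
Let $\pb_0\in K$ be a point that is not extreme, and let $m_0$ support $u$ at $x_0$ with focus $\xb_0:=\exp^c_{x_0}(\pb_0)$. Then every neighborhood of $x_0$ contains
\[
 S_h:=\{x\in\Omega:u(x)\le m_0(x)+h\}
\]
for all small $h\ge0$. In particular $\xb_0\notin\partial_cu(x)$ for $x\ne x_0$.
\end{lem}

\begin{proof}
Write $\pb_0$ as the midpoint of distinct points $\pb_\pm\in K$, and let $m_\pm$ be the corresponding supporting functions at $x_0$. By Corollary~\ref{cor:loeper}(b),
\[
 m_0\le\max\{m_+,m_-\}\le u .
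\]
Wherever $m_0$ touches $u$, so does one of $m_\pm$, and its focus is different. By \eqref{eq:punctured} we conclude that $u>m_0$ on $\N\setminus\{x_0\}$.

Let $B\subset\N$ be a small closed ball about $x_0$. If $h<\min_{B^\partial}(u-m_0)$, then $S_h$ misses $B^\partial$. It contains $x_0$ and is connected by Corollary~\ref{cor:loeper}(a), so it lies in $B$. Finally, $\xb_0\in\partial_cu(x)$ implies $x\in S_0=\{x_0\}$.
\end{proof}

These two lemmas settle the case in which $K$ has full dimension.

\begin{prop}\label{prop:hole}
If $K^{\inte}\ne\emptyset$, then $\hole:=\exp^c_{x_0}(K^{\inte})$ is a hole in $\spt\nu$, and it is $c$-convex with respect to $x_0$.
\end{prop}

\begin{proof}
The set $\hole$ is nonempty, bounded, open, connected and $c$-convex with respect to $x_0$. Interior points of $K$ are not extreme, so Lemma~\ref{lem:shrink} gives $T^{-1}(\hole)\subset\{x_0\}$. Hence $\nu(\hole)=0$, and $\hole\cap\spt\nu=\emptyset$. By Lemma~\ref{lem:K}, $\hole^\partial=\exp^c_{x_0}(K^\partial)\subset\spt\nu$. Therefore $\hole^\partial\subset(\spt\nu)^\partial$.
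\end{proof}

For the remaining case we introduce dual sections. Let $Q\subset\Ob$ be the image under $\exp^c_{x_0}$ of the convex hull of $[\spt\nu]_{x_0}$. This set is compact, and it contains $\partial_cu(x_0)$ by Lemma~\ref{lem:K}. Let $\kappa$ be a constant for which both versions of Lemma~\ref{lem:chord} hold with $X=\spt\mu$ and $\bar X=Q$, and put
\[
 \theta:=\frac1{1+\kappa}\le\frac12 .
\]

Take $\pb_0,\xb_0,m_0$ as in Lemma~\ref{lem:shrink}, and let $L:=-D\Db c(x_0,\xb_0)$. We use the coordinates
\[
 x\mapsto L^{-1}\big(-\Db c(x,\xb_0)+\Db c(x_0,\xb_0)\big)\in T_{x_0}M,
 \qquad
 \xb\mapsto-Dc(x_0,\xb)-\pb_0\in T^*_{x_0}M .
\]
Identify both spaces with $\R^n$ by an orthonormal basis, and identify points with their coordinates. Then $x_0$ and $\xb_0$ become the origin, $c$-segments with respect to them become line segments, and the first chart has differential equal to the identity at $x_0$. Define
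\begin{gather*}
 b(x,\xb):=-c(x,\xb)+c(x,\xb_0)+c(x_0,\xb)-c(x_0,\xb_0),\\
 w:=u-m_0,\qquad \wb(\xb):=\max_{x\in\spt\mu}\big(b(x,\xb)-w(x)\big).
\end{gather*}
Then $b(0,\xb)=b(x,0)=0$ and $Db(0,\xb)=\xb$. The functions $w$ and $\wb$ are nonnegative and vanish at the origin. For $x\in\spt\mu$,
\begin{equation}\label{eq:young}
 b(x,\xb)\le w(x)+\wb(\xb),\quad\text{with equality if and only if }\xb\in\partial_cu(x).
\end{equation}
In particular $\wb$ vanishes on $\partial_cu(x_0)$, which is $K-\pb_0$ in our coordinates.

Let $h>0$ be so small that $S_h=\{w\le h\}\subset\N$, and define the dual section
\[
 \Sb_h:=\{\xb\in Q:\wb(\xb)\le h\}.
\]
Both $S_h$ and $\Sb_h$ are compact convex sets containing the origin. For $\Sb_h$, convexity holds because each $b(x,\cdot)$ has convex sublevel sets by Lemma~\ref{lem:chord}.

\begin{lem}\label{lem:dual}
Let $x\in\spt\mu$ and $\xb\in\partial_cu(x)\cap Q$. Then
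\[
 x\in\theta S_h\ \Longrightarrow\ \xb\in\Sb_h,
 \qquad\qquad
 \xb\in\theta\Sb_h\ \Longrightarrow\ x\in S_h .
\]
\end{lem}

\begin{proof}
Let $x=\theta y$ with $y\in S_h$, and put $\phi(t):=b(ty,\xb)$. Then $\phi(0)=0$, and \eqref{eq:young} gives
\[
 \phi(\theta)=w(x)+\wb(\xb)\ge\wb(\xb),\qquad \phi(1)\le h+\wb(\xb).
\]
Thus $\phi(1)-\phi(\theta)\le h$. Since $\kappa\theta=1-\theta$, inequality \eqref{eq:chord} yields $\wb(\xb)\le\phi(\theta)\le h$. For the second implication, write $\xb=\theta\bar y$ with $\bar y\in\Sb_h$ and argue in the same way with $\phi(t):=b(x,t\bar y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:hole}, it suffices to derive a contradiction when $K^{\inte}=\emptyset$. In that case the convex set $K$ has measure zero.

Choose $\pb_1,\pb_2\in K$ at maximal distance $d>0$, and let $e:=(\pb_2-\pb_1)/d$. Then $\pb_2$ maximizes $e\cdot\pb$ over $K$. For $0<\eps<d$, make the construction above with the non-extreme point
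\[
 \pb_0:=\pb_2-\eps e .
\]
We keep $\eps$ fixed and take $h$ small depending on $\eps$. Constants $C$ are independent of both $\eps$ and $h$, as is $\theta$.

Let $|\cdot|$ denote Lebesgue measure in our coordinates. Since $\xb_0$ stays in the compact set $Q$, the Jacobians of the coordinates on $\N$ and $Q$ are bounded above and below independently of $\eps$. So by \eqref{eq:density}, for Borel sets $E\subset\N$ and $F\subset Q$,
\[
 C^{-1}|E|\le\mu(E)\le C|E|,\qquad C^{-1}|F\cap\spt\nu|\le\nu(F)\le C|F| .
\]

\smallskip
\noindent\emph{Step 1: $|\Sb_h|\le C|S_h|$.}
Each $\xb\in\theta\Sb_h$ belongs to $\partial_cu(x)$ for a point $x$ attaining the maximum that defines $\wb(\xb)$. By Lemma~\ref{lem:dual}, $x\in S_h\subset\N$. So either $\xb$ lies in the null set $\partial_cu(x_0)$, or $\xb\in\spt\nu$ by \eqref{eq:punctured}. Lemma~\ref{lem:dual} also gives $T^{-1}(\theta\Sb_h)\subset S_h$. Hence
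\[
 \theta^n|\Sb_h|\le C\nu(\theta\Sb_h)\le C\mu(S_h)\le C|S_h| .
\]

\smallskip
\noindent\emph{Step 2: $|S_h|\le C|F|$, where $F:=\{\xb\in\Sb_h:|e\cdot\xb|\le5\eps/\theta\}$.}
The one-sided derivative of $w$ at $0$ in the direction $e$ is $\max_{\pb\in K}e\cdot(\pb-\pb_0)=\eps$. So for small $h$, the point $z:=\frac h{2\eps}e$ lies in $S_h$. Put
\[
 E:=\tfrac\theta2(z+S_h)\subset\theta S_h,\qquad \tau:=\frac{\theta h}{4\eps},
\]
so that $\tau e=\frac\theta2z$. Let $x=\frac\theta2(z+y)\in E\setminus\{0\}$, where $y\in S_h$, and let $\xb:=T(x)$. By Lemma~\ref{lem:dual}, $\xb\in\Sb_h$. The points $x-\tau e=\frac\theta2y$ and $x+\tau e=\theta z+\frac\theta2y$ are convex combinations of $0$, $y$ and $z$, so they lie in $S_h$. By \eqref{eq:young},
\[
 \frac{b(x\pm\tau e,\xb)-b(x,\xb)}\tau\le\frac{w(x\pm\tau e)-w(x)}\tau\le\frac h\tau=\frac{4\eps}\theta .
\]
The left side equals $\pm e\cdot Db(\xi_\pm,\xb)$ for some $\xi_\pm\in S_h$. Recall that $Db(0,\xb)=\xb$ and that $S_h$ shrinks to the origin by Lemma~\ref{lem:shrink}. Thus the left side is $\pm e\cdot\xb+o(1)$ as $h\to0$, uniformly in $x\in E$ and $\xb\in Q$. For small $h$ we obtain $T(E\setminus\{0\})\subset F$, and therefore
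\[
 (\theta/2)^n|S_h|=|E|\le C\mu(E)\le C\nu(F)\le C|F| .
\]

\smallskip
\noindent\emph{Step 3: $|F|\le C\eps|\Sb_h|$.}
Since $\Sb_h\supset K-\pb_0$, it contains a segment of length $d$ parallel to $e$. On this segment choose $N\ge d\theta/(11\eps)$ points $k_j$ spaced $11\eps/\theta$ apart. The sets $\frac12(F+k_j)$ lie in $\Sb_h$ by convexity. They are disjoint, because $F$ has width at most $10\eps/\theta$ in the direction $e$. Hence $N2^{-n}|F|\le|\Sb_h|$, as claimed.

\smallskip
Together the three steps give $|S_h|\le C\eps|S_h|$. Moreover $0<|S_h|<\infty$, since $S_h$ is a compact neighborhood of $x_0$. This is impossible for $\eps<1/C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC99} P.~Albano and P.~Cannarsa, \emph{Structural properties of singularities of semiconcave functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 719--740.

\bibitem{Caf90} L.~A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. (2) \textbf{131} (1990), 129--134.

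\bibitem{Caf91} L.~A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

\bibitem{Caf92} L.~A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{CW16} S.~Chen and X.-J. Wang, \emph{Strict convexity and $C^{1,\alpha}$ regularity of potential functions in optimal transportation under condition A3w}, J. Differential Equations \textbf{260} (2016), 1954--1974.

\bibitem{CT25} T.~C. Collins and F.~Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.

\bibitem{Fig10} A.~Figalli, \emph{Regularity properties of optimal maps between nonconvex domains in the plane}, Comm. Partial Differential Equations \textbf{35} (2010), 465--479.

\bibitem{FK10} A.~Figalli and Y.-H. Kim, \emph{Partial regularity of Brenier solutions of the Monge--Amp\`ere equation}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 559--565.

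\bibitem{FKM13} A.~Figalli, Y.-H. Kim and R.~J. McCann, \emph{H\"older continuity and injectivity of optimal maps}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 747--795.

\bibitem{GK15} N.~Guillen and J.~Kitagawa, \emph{On the local geometry of maps with $c$-convex potentials}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 345--387.

\bibitem{JS22} Y.~Jhaveri and O.~Savin, \emph{On the regularity of optimal transports between degenerate densities}, arXiv:2105.04312.

\bibitem{KK16} Y.-H. Kim and J.~Kitagawa, \emph{Prohibiting isolated singularities in optimal transport}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 277--290; arXiv:1404.1090.

\bibitem{KM10} Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. \textbf{12} (2010), 1009--1040.

\bibitem{KM19} J.~Kitagawa and R.~J. McCann, \emph{Free discontinuities in optimal transport}, arXiv:1708.04152.

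\bibitem{Liu09} J.~Liu, \emph{H\"older regularity of optimal mappings in optimal transportation}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 435--451.

\bibitem{Loe09} G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem{MTW05} X.-N. Ma, N.~S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem{MR26} R.~J. McCann and A.~Rakshit, \emph{Discontinuities in optimal transport between nonconvex domains}, arXiv:2611.03950.

\bibitem{Ran21} C.~Rankin, \emph{Strict $g$-convexity for generated Jacobian equations with applications to global regularity}, arXiv:2111.00448.

\bibitem{Roc70} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{TW09} N.~S. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009), 143--174.

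\bibitem{Vet15} J.~V\'etois, \emph{Continuity and injectivity of optimal maps}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 587--607.

\bibitem{Yu07} Y.~Yu, \emph{Singular set of a convex potential in two dimensions}, Comm. Partial Differential Equations \textbf{32} (2007), 1883--1894.

\end{thebibliography}
\end{document}
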